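\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Quantum corrections to the condensate and superfluid fractions\\
of bosons in a disordered environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how quantum fluctuations change the response of a Bose gas to a weak
random potential at zero temperature. At first order in the disorder strength we
derive the complete one-loop corrections to the condensate and superfluid
densities, for a finite-range interaction and an arbitrary isotropic correlator.
For a dilute three-dimensional gas with point-like defects, both corrections are
finite and universal, and we obtain them in closed form. The Huang--Meng
condensate depletion is multiplied by $1+2.976\sqrt{na_s^3}$ and the normal
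density by $1-1.463\sqrt{na_s^3}$, so their ratio departs from the Huang--Meng
value. At low density these terms dominate the known effective-range corrections.
\end{abstract}

\maketitle

\section{Introduction}

A random potential removes atoms from the zero-momentum state of a Bose gas and
creates a normal component, even at zero temperature. Huang and Meng \cite{hm}
and Giorgini, Pitaevskii and Stringari \cite{gps} computed both effects at first
order in the disorder strength $\Delta$. In three dimensions they found a normal
density equal to $4/3$ of the disorder-induced depletion. The theory was later
extended to finite temperature \cite{lv,fpg}, compared with Monte Carlo data
\cite{abcg}, and carried to the next order in the coupling to static impurities
\cite{past}.

Cappellaro and Salasnich \cite{cs} added the effective range $r_s$ of the
interaction. It multiplies both disorder terms by $(1+8\pi na_s^2r_s)^{-3/2}$,
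where $n$ is the density and $a_s$ the scattering length. At fixed $r_s/a_s$ this
is a correction of relative order $na_s^3$. In their Gaussian action, however,
the disorder couples only linearly to the fluctuating field. This leaves out a
larger correction, of relative order $\sqrt{na_s^3}$, which is the analogue of
the Lee--Huang--Yang (LHY) term \cite{lhy}.

Parts of this correction are known. Boudjem\^aa included the LHY energy in the
local-density approximation, which requires smooth disorder \cite{boud}. Gaul and
M\"uller developed the Bogoliubov theory of the deformed condensate \cite{gm11}.
They obtained integral formulas for its grand potential \cite{gm14} and for the
density of atoms outside the deformed mode \cite{mg12}. Within the same quadratic
theory, M\"uller recently found a pair-excitation contribution to the normal
density which diverges in the white-noise limit \cite{m26}. To our knowledge, the
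full correction has not been obtained for either of the Huang--Meng formulas.

Here we compute it for both. Following Ref.~\cite{gm11}, we expand around the
deformed condensate. We extract the two densities by differentiating the energy,
as is done at the Bogoliubov level in Ref.~\cite{past}. This includes the reaction
of the fluctuations on the condensate, and the complete result has a finite
white-noise limit. We work within the usual loop expansion: the new coefficients
are exact, while omitted terms are estimated by power counting.

Section~\ref{model} defines the observables. Section~\ref{loop} gives the one-loop
theory for a finite-range potential, and Sec.~\ref{dilute} reduces it to single
integrals for the dilute gas. Section~\ref{point} evaluates them for point-like
defects. The main results, Eqs.~\eqref{main0} and \eqref{mains}, are discussed in
Sec.~\ref{results}.

\section{Model and observables}\label{model}

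We set $\hbar=2m=1$, write $\int_q=\int d^dq/(2\pi)^d$, and consider
\begin{equation}
\hat{\mathcal H}=\int d^dr\,\hat\psi^\dagger(-\nabla^2+U)\hat\psi
+\frac12\int d^dr\,d^dr'\,V(|\mathbf r-\mathbf r'|)\,
\hat\psi^\dagger(\mathbf r)\hat\psi^\dagger(\mathbf r')
\hat\psi(\mathbf r')\hat\psi(\mathbf r).
\end{equation}
The quenched potential $U$ is a centered, homogeneous Gaussian field with
isotropic power spectrum $\Delta(q)$. Let $\mathcal E$ be the disorder-averaged
ground-state energy density at fixed $n$, in the thermodynamic limit.

The superfluid density follows from imposing a mean phase gradient $\mathbf Q$
through twisted boundary conditions. The condensate density $n_0$ is the
zero-momentum occupation, as in Refs.~\cite{hm,cs}. We obtain it by adding
$\delta\sum_{\mathbf k\ne0}\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}$ to
$\hat{\mathcal H}$ and using the Hellmann--Feynman theorem. Thus
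\begin{equation}
\mathcal E(\mathbf Q)-\mathcal E(0)=n_sQ^2+o(Q^2),\qquad
n-n_0=\partial_\delta\mathcal E\big|_{\delta=0^+}.
\label{defs}
\end{equation}
Only one of $\mathbf Q$ and $\delta$ is nonzero at a time, but we carry both in
the formulas. The kinetic operator $T$ has eigenvalue $0$ at $\mathbf k=0$ and
$A_k$ otherwise, where
\begin{equation}
A_k=k^2+\delta,\quad W_k=2n\tilde V(k),\quad B_k=A_k+W_k,\quad
E_k=\sqrt{A_kB_k},\quad S_k=\sqrt{A_k/B_k}.
\end{equation}
The depletion of the clean gas is $n'=\int_k(1-S_k)^2/(4S_k)$.

\section{Disorder and quantum fluctuations}\label{loop}

\subsection{The deformed condensate}

Write $\hat\psi=e^{i\theta}(\phi+X+iY)$, with Hermitian fluctuations $X$ and $Y$.
The saddle point satisfies
\begin{equation}
T\phi+\left[(\nabla\theta)^2+U-\mu+V*\phi^2\right]\phi=0,\qquad
\nabla\cdot(\phi^2\nabla\theta)=0,
\label{gp}
\end{equation}
with spatial means $\overline{\phi^2}=n$ and $\overline{\nabla\theta}=\mathbf Q$.
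Put $\phi=\sqrt n\,(1+f+f_2+\dots)$, ordered in powers of $U$. Normalization gives
$\overline{f_2}=-\overline{f^2}/2$, and linearizing Eq.~\eqref{gp} gives
\begin{equation}
f_{\mathbf q}=-\frac{U_{\mathbf q}}{D},\qquad
(\nabla\theta)_{\mathbf q}=-\frac{\omega\,\mathbf q}{q^2}f_{\mathbf q},\qquad
D=B_q-\frac{\omega^2}{q^2},\qquad \omega=2\mathbf Q\cdot\mathbf q .
\label{lin}
\end{equation}
The mean-field energy changes by $-n\int_q\Delta(q)/D$.

\subsection{One-loop energy for a finite-range potential}

The mean-field energy is stationary, so the one-loop correction at fixed $n$ is
the ground-state energy of the quadratic Hamiltonian on this background. After
eliminating $U-\mu$ with Eq.~\eqref{gp}, that Hamiltonian is
\begin{equation}
\hat{\mathcal H}_2=\int d^dr:\!\Big[X\mathcal LX+Y\mathcal LY
+2\nabla\theta\cdot(X\nabla Y-Y\nabla X)+2\phi X\,V*(\phi X)\Big]\!:\,,
\qquad \mathcal L=T-\frac{T\phi}{\phi},
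\label{h2}
\end{equation}
with normal ordering in the atomic operators. For $U=0$ it is diagonalized by
\begin{equation}
X_{\mathbf k}=\frac{\sqrt{S_k}}2\,(\hat b_{\mathbf k}+\hat b^\dagger_{-\mathbf k}),\qquad
Y_{\mathbf k}=\frac{\hat b_{\mathbf k}-\hat b^\dagger_{-\mathbf k}}{2i\sqrt{S_k}},
\label{bog}
\end{equation}
and its excitation energies are $E_k+2\mathbf Q\cdot\mathbf k$.

There are two contributions at order $U^2$. Let $\mathbf p=\mathbf q-\mathbf k$.
The first is the expectation value of the second-order part of Eq.~\eqref{h2}.
Each Fourier component adds $A_q|f_{\mathbf q}|^2$ to the mean of $-T\phi/\phi$.
Through the interaction it also adds $(W_p-W_k)|f_{\mathbf q}|^2$ to the
coefficient of $:\!X_{\mathbf k}X_{-\mathbf k}\!:$, whose expectation value is
$(S_k-1)/4$. The mean of $\nabla\theta$ is fixed and gives nothing.

The second contribution is virtual pair creation. By Eqs.~\eqref{lin} and
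\eqref{bog}, the first-order part of Eq.~\eqref{h2} creates the pair
$(\mathbf k,\mathbf p)$ with amplitude $f_{\mathbf q}\mathcal N/(2\sqrt{S_kS_p})$,
where
\begin{equation}
\mathcal N=(W_k+W_p-A_q)S_kS_p+A_q+\frac{\omega}{q^2}(k^2-p^2)(S_k-S_p).
\end{equation}
The three terms come from $X^2$, $Y^2$ and the current. Counting each pair once,
we find the part of the energy linear in $\Delta$:
\begin{align}
\mathcal E_{\rm dis}&=\int_q\Delta(q)\left[-\frac nD+\frac{P}{D^2}\right],
\label{edis}\\
P&=A_qn'+\frac14\int_k(W_p-W_k)(S_k-1)
-\frac18\int_k\frac{\mathcal N^2}{S_kS_p\,(E_k+E_p+\omega)} .
\label{P}
\end{align}

Odd powers of $\omega$ vanish in the angular average, and $\omega^2$ averages to
$4q^2Q^2/d$. Equation~\eqref{defs} then gives
\begin{align}
n-n'-n_0&=\int_q\frac{\Delta(q)}{B_q^2}\,[\,n+K_0(q)\,],&
K_0&=-\frac{2P}{B_q}+\partial_\delta P,
\label{K0}\\
n-n_s&=\frac4d\int_q\frac{\Delta(q)}{B_q^2}\,[\,n+K_s(q)\,],&
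K_s&=-\frac{2P}{B_q}-\frac{q^2}2\partial_\omega^2P,
\label{Ks}
\end{align}
evaluated at $\omega=\delta=0$. Dropping $K_0$ and $K_s$ returns the theory of
Ref.~\cite{cs}.

\section{The dilute gas in three dimensions}\label{dilute}

\subsection{Effective potential and change of variables}

For a dilute gas in $d=3$ we use the effective potential
$\tilde V(k)=g_0+g_2k^2$, with $g_0=8\pi a_s$ and $g_2=4\pi a_s^2r_s$
\cite{bhh,cs}. Define
\begin{equation}
\kappa^2=16\pi na_s,\qquad \lambda=1+8\pi na_s^2r_s,\qquad
\gamma=\sqrt{na_s^3/\pi},
\end{equation}
so that $W_k=\kappa^2+(\lambda-1)k^2$. The ratios $K_{0,s}/n$ are already of order
$\gamma$, while $\lambda-1=8\pi^2\gamma^2r_s/a_s$. We therefore set $\lambda=1$ in
$K_{0,s}$ and keep $\lambda$ elsewhere; the error is estimated in
Sec.~\ref{results}. In units $\kappa=1$ we have $W_k=1$ and $1/n=64\pi^2\gamma$,
and $n'=1/(24\pi^2)$ at $\delta=0$.

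Write $A_k=\sinh^2\alpha$ and $A_p=\sinh^2\beta$, and introduce
\begin{equation}
C=\cosh(\alpha+\beta),\quad c=\cosh(\alpha-\beta),\quad
y=\frac1c=\cos\vartheta,\quad s=c^2-1,\quad x=q^2,\quad w=1+x .
\end{equation}
The addition formulas give
\begin{gather}
E_k+E_p=c\sqrt{C^2-1},\qquad A_k+A_p=Cc-1,\qquad (k^2-p^2)^2=s(C^2-1),\\
\mathcal N\cosh\alpha\cosh\beta=N+\frac{\omega s}{x}\sqrt{C^2-1},\qquad
N=C+(A_q-1)c .
\label{N}
\end{gather}
The triangle condition $x^2-2x(k^2+p^2)+(k^2-p^2)^2\le0$ becomes $C_1\le C\le C_2$
with $s<x$, where
\begin{equation}
C_{1,2}=\frac{xc\mp\sqrt{(x-s)^2-4\delta xs}}{s}.
\label{ends}
\end{equation}
At $\delta=0$ this is $C_1=x/(c+1)+1$ and $C_2=x/(c-1)-1$, with
$0<\vartheta<\arctan q$. Using $d^3k=2\pi\,k\,dk\,p\,dp/q$ and $k\,dk=E_k\,d\alpha$,
we obtain, for $F$ symmetric in $k$ and $p$,
\begin{equation}
\frac18\int_k\frac{F}{E_kE_p(E_k+E_p)}
=\mathcal I\!\left[\int_{C_1}^{C_2}\frac{F\,dC}{C^2-1}\right],\qquad
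\mathcal I[\,\cdot\,]=\frac1{32\pi^2q}\int_0^{\arctan q}\!d\vartheta\,(\,\cdot\,).
\label{measure}
\end{equation}
For $\delta>0$ the $\vartheta$ integral ends where $C_1=C_2$. The integrands in $C$
are now rational.

The only ultraviolet divergence is a term $2x/\vartheta^2$ in the static part of
$P$. A large momentum cutoff $\Lambda$ amounts to $C<2\Lambda^2$. It turns the
$\vartheta$ integral into its Hadamard finite part plus $4q\Lambda$. The resulting
term $-\Lambda/(8\pi^2)$ in $P$ is cancelled by the coupling counterterm
$g_0^2\int_k1/(2k^2)$, which adds $\int_k1/(4k^2)$ to $P$. We therefore take the
finite part at $\vartheta=0$ from now on.

\subsection{Static and superflow kernels}

At $\delta=0$, with $\nu_\pm=1\pm2c$, only two logarithms occur:
\begin{equation}
L=\int_{C_1}^{C_2}\frac{2\,dC}{C^2-1}=\ln\frac{(w+\nu_+)(w+\nu_-)}{(w-1)^2},\qquad
M=\int_{C_1}^{C_2}\frac{2C\,dC}{C^2-1}=\ln\frac{(w+\nu_-)(c+1)^2}{(w+\nu_+)(c-1)^2}.
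\end{equation}
The coefficient of $\omega^2$ in $(N+\omega N_1)^2/(\Omega+\omega)$ is
$(N-\Omega N_1)^2/\Omega^3$. Equations~\eqref{P}, \eqref{N} and \eqref{measure}
thus give
\begin{equation}
P=xn'-\mathcal I[G],\qquad -\frac{q^2}{2}\partial^2_\omega P=\mathcal I[H],
\label{PGH}
\end{equation}
where, by partial fractions,
\begin{align}
G&=\int_{C_1}^{C_2}\frac{N^2\,dC}{C^2-1}
=\frac{2(w-c^2)}s+\frac{1+(w-2)^2c^2}{2}L+(w-2)cM,\\
H&=xy^2\int_{C_1}^{C_2}\left(\frac{N}{C^2-1}-\frac{cs}{x}\right)^2dC\nonumber\\
&=\frac{w-c^2}2\sum_\pm\frac{(w-2\mp y)^2}{w+\nu_\pm}+\frac{2s(w-c^2)}x
+\left\{\frac x4\left[y^2-(w-2)^2\right]-s(w-2)\right\}L-syM .
\label{H}
\end{align}

\subsection{Condensate kernel}

The parameter $\delta$ enters $P$ through $A_q$, through the limits $C_{1,2}$, and
through $n'$. The derivative with respect to $A_q$ is $n'-\mathcal I[J]$, with
\begin{equation}
J=2c\int_{C_1}^{C_2}\frac{N\,dC}{C^2-1}=cM+(w-2)c^2L .
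\end{equation}

The other two contributions contain terms $\delta\ln\delta$ and must be taken
together. For smooth $\chi$ and $\epsilon\to0$,
\begin{equation}
\int_\epsilon^{\tau_0}\!\sqrt{\tau^2-\epsilon^2}\,\chi\,d\tau
-\int_0^{\tau_0}\!\tau\chi\,d\tau
=-\frac{\epsilon^2}2\int_{\epsilon/(2\sqrt e)}^{\tau_0}\frac{\chi\,d\tau}{\tau}
+o(\epsilon^2).
\label{edge}
\end{equation}
This follows by direct integration for constant $\chi$, and by dominated
convergence for $\chi-\chi(0)$.

Let $\eta=\sqrt{\delta/e}$, and let $F_{1,2}$ be the values of $N^2/(C^2-1)$ at
$C_{1,2}$. Equation~\eqref{ends} gives $\partial_\delta C_{1,2}=\pm2x/(x-s)$. Near
$s=x$ we apply Eq.~\eqref{edge} with $\tau=x-s$ and $\epsilon=2x\sqrt\delta$. The
moving limits then change $P$ by
\begin{equation}
\delta\;\mathcal I\!\left[\frac{2x(F_1+F_2)}{x-s}\right],\qquad
\text{restricted to } x-s>x\eta .
\label{move}
\end{equation}
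Next apply Eq.~\eqref{edge}, with $\tau=\sinh\alpha$, to
$n'(\delta)=(8\pi^2)^{-1}\int d\alpha\,e^{-2\alpha}\sqrt{\sinh^2\alpha-\delta}$.
Up to $o(\delta)$,
\begin{equation}
x\,[n'(\delta)-n'(0)]=-\frac{x\delta}{16\pi^2}\left(\ln\frac4\eta-2\right)
=-\delta\;\mathcal I\!\left[\frac{4xsc^2}{x-s}\right],
\label{nprime}
\end{equation}
with the same restriction. The last equality follows from $s=\tan^2\vartheta$ and
$c^2d\vartheta=d\tan\vartheta$.

Substituting the values of $C_{1,2}$ at $\delta=0$ gives
\begin{equation}
xF_{1,2}=c^2s^2+(x-s)\left[(c^2\pm c+1)^2-\frac{(1\pm c)^2\nu_\pm^2}{w+\nu_\pm}\right].
\end{equation}
The poles at $s=x$ therefore cancel between Eqs.~\eqref{move} and \eqref{nprime},
and we may let $\eta\to0$:
\begin{equation}
\partial_\delta P=n'+\mathcal I[Z-J],\qquad
Z=4+16c^2-2\sum_\pm\frac{(1\pm c)^2\nu_\pm^2}{w+\nu_\pm}.
\label{Z}
\end{equation}
Equations~\eqref{PGH} and \eqref{Z} express $K_0$ and $K_s$ as single integrals of
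elementary functions, independent of the disorder correlator. Both kernels remain
bounded as $q\to\infty$.

\section{Point-like defects}\label{point}

We now take $\Delta(q)=\Delta$. Let
$\av{F}=(2/\pi)\int_0^{\pi/2}F\,d\vartheta$, with the finite part at
$\vartheta=0$. Exchanging the integrations gives
\begin{equation}
\int_q\frac{\mathcal I[F]}{w^j}=\frac{\av{F_j}}{256\pi^3},\qquad
F_j\equiv\int_{c^2}^\infty\frac{F\,dw}{w^j}.
\end{equation}
We use this subscript notation for $G,H,J,Z,L$ and $M$. Since
$\int_qw^{-2}=1/(8\pi)$ and $\int_qxw^{-3}=3/(32\pi)$, the relative corrections in
Eqs.~\eqref{K0} and \eqref{Ks} are $\Gamma_0\gamma$ and $\Gamma_s\gamma$, with
\begin{equation}
\Gamma_0=4\av{G_3}-\frac43+2\av{Z_2}-2\av{J_2},\qquad
\Gamma_s=4\av{G_3}-4+2\av{H_2}.
\label{Gam}
\end{equation}

\subsection{Integration over the disorder momentum}

Put $h=\ln(1+y)$, $z=1/(2+y)$ and $\Sym F=F(y)+F(-y)$, where $c=1/y$ changes sign
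with $y$. The functions $L$ and $M$ vanish at $w=c^2$ and have rational
$w$-derivatives. Integrating by parts and using $1+\nu_\pm y^2=(1\pm y)^2$, we get
\begin{equation}
\begin{aligned}
L_2&=\Sym\{4h(1-z)\},& L_3&=\Sym\{(y^2+4hz)(1-z)\},\\
cM_2&=\Sym\{-2hz\},& cM_3&=\Sym\{hyz^2-y^2z/2\}.
\end{aligned}
\end{equation}
Furthermore $L_1=2\Li(y^2)-\Sym\Li(-2y-y^2)$, so that
\begin{equation}
y\,\partial_yL_1=-4\Sym\{hz\},\qquad L_1|_{y=0}=0 .
\label{L1}
\end{equation}
It follows directly that
\begin{equation}
\begin{aligned}
G_3&=\frac{y^4}{1-y^2}+\frac{L_3}2+\frac{c^2}2(L_1-4L_2+4L_3)+c(M_2-2M_3),\\
J_2&=cM_2+c^2(L_1-2L_2),\qquad Z_2=-4+4\Sym\{(1+c)^2h\}.
\end{aligned}
\label{GJZ}
\end{equation}

For $H_2$ we cut the separate terms of Eq.~\eqref{H} at a large $w_*$ and write
$t_*=\ln(w_*/c^2)$. The first two terms give, respectively,
\begin{equation}
w_*-c^2-y^2-(c^2+5)t_*+\Sym\{c^2(1+y)^4h\}
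\qquad\text{and}\qquad 2s+2s^2\Sym h .
\end{equation}
The divergent part of the $L$ term is $-L_{-1}/4+5L_0/4$, where
\begin{equation}
L_0=4t_*+4-4\Sym\{(1+c)h\},\qquad
L_{-1}=4w_*-4c^2(1+t_*)+4\Sym\{c(1+c)h\}.
\end{equation}
Both $w_*$ and $t_*$ cancel in the sum, leaving
\begin{equation}
\begin{aligned}
H_2={}&5-y^2+2s+\Sym\{(1+4y+y^2-2c+2s^2)h\}\\
&+\left(\tfrac14y^2-1-c^2\right)L_1+\left(2c^2-1-\tfrac14y^2\right)L_2-(c-y)M_2 .
\end{aligned}
\label{H2}
\end{equation}

\subsection{The remaining integral}

Let $[F]=\pi^{-1}\int_0^\pi F(\cos\vartheta)\,d\vartheta$, so that
$\av{\Sym F}=2[F]$. Poles at $y=0$ cancel in the complete expressions, and we take
finite parts in the individual terms. Then $[y^{-j}]=0$ for $j\ge1$.
Differentiating $\ln(1+ay)$ with respect to $a$ gives
$[h/y^j]=\int_0^1(-a)^{j-1}da/\sqrt{1-a^2}$. We also use the Fourier series
\begin{equation}
h=-\ln2-2\sum_{j\ge1}\frac{(-1)^j}{j}\cos j\vartheta,\qquad
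\frac{\sinh t}{\zeta+y}=1+2\sum_{j\ge1}(-e^{-t})^j\cos j\vartheta,\qquad
\zeta=\cosh t .
\end{equation}
They imply $[h/(\zeta+y)]=\{\ln(\zeta-1)-t\}/\sinh t$. With
\begin{equation}
u=\ln(2+\sqrt3),\qquad b=u/\sqrt3,
\end{equation}
the averages we need are
\begin{equation}
\begin{aligned}
{}[h]&=-\ln2,& [hy]&=1,& [hy^2]&=-\tfrac14-\tfrac12\ln2,\\
[h/y]&=\tfrac\pi2,& [h/y^2]&=-1,& [h/y^4]&=-\tfrac23,\\
[z]&=\tfrac1{\sqrt3},& [hz]&=-b,& [hz^2]&=\tfrac13-\tfrac1{\sqrt3}-\tfrac23b .
\end{aligned}
\label{base}
\end{equation}

The average of $L_1$ needs one more step. Let
$\Phi_\zeta(y)=\int_0^y\ln(1+v)\,dv/(\zeta+v)$. Equation~\eqref{L1} says that
$L_1=2\Sym\{\Phi_2-\Phi_0\}$. Integration by parts gives
\begin{equation}
\partial_\zeta[\Phi_\zeta]
=\left[\frac h{\zeta+y}-\frac{h-\ln(1+y/\zeta)}{\zeta-1}\right]
=\frac{\ln(\zeta-1)-t}{\sinh t}+\frac{t-\ln\zeta}{\zeta-1}.
\end{equation}
Since $\Phi_\zeta\to0$ as $\zeta\to\infty$, we obtain, for $\zeta>1$,
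\begin{equation}
[\Phi_\zeta]=t\ln(\zeta-1)-\frac{t^2}2+\Li(1-\zeta)+\frac{\pi^2}6+\frac{\ln^22}2 .
\end{equation}
For $\zeta=0$, the substitution $a^2=4v(1-v)$ gives
\begin{equation}
[\Phi_0]=\int_0^1\frac{da}a\ln\frac{1+\sqrt{1-a^2}}2=\frac{\ln^22}2-\frac{\pi^2}{24}.
\end{equation}
Hence $\av{L_1}=4[\Phi_2]-4[\Phi_0]=\pi^2/2-2u^2$.

Integration by parts in $\vartheta$ also gives
$\av{c^2L_1}=\av{sy\,\partial_yL_1}$ and
$\av{(2y^2-1)L_1}=\av{(1-y^2)y\,\partial_yL_1}$. All other averages now reduce to
Eq.~\eqref{base} by partial fractions:
\begin{equation}
\begin{aligned}
\av{c^2L_1}&=4+\pi-6b,& \av{y^2L_1}&=\tfrac12\av{L_1}+4+8\ln2-12b,\\
\av{L_2}&=8b-8\ln2,& \av{y^2L_2}&=32b-10-20\ln2,\\
\av{c^2L_2}&=\pi-4+2b,& \av{L_3}&=\tfrac13(7-8b),\\
\av{c^2L_3}&=\tfrac13(4b-2),& \av{cM_2}&=4b,\\
\av{cM_3}&=\tfrac23(1+b),& \av{yM_2}&=16b-4-8\ln2 .
\end{aligned}
\end{equation}
In addition, $\av{y^4/(1-y^2)}=-3/2$, and the first line of Eq.~\eqref{H2} averages
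to $46/3-2\pi-7\ln2$. Equations~\eqref{GJZ} and \eqref{H2} then yield
\begin{equation}
\begin{aligned}
\av{G_3}&=7-\tfrac32\pi-3b,& \av{J_2}&=12-\pi-6b,\\
\av{Z_2}&=8\pi-12-8\ln2,&
\av{H_2}&=\tfrac{17}6-\pi+3b-\tfrac7{16}\pi^2+\tfrac74u^2 .
\end{aligned}
\label{four}
\end{equation}

\section{Analytical results in three dimensions}\label{results}

In ordinary units the small disorder parameter is
\begin{equation}
R=\frac{m^2\Delta}{8\pi^{3/2}\hbar^4\sqrt{na_s}} .
\end{equation}
The leading integral in Eqs.~\eqref{K0} and \eqref{Ks} is
$\int_q\Delta/B_q^2=R\lambda^{-3/2}$.

To estimate the omitted terms, let $\ell$ be the largest of $a_s$,
$\sqrt{a_s|r_s|}$ and the range of $V$, and assume $\kappa\ell\ll1$. Because the
kernels are bounded, momenta $q>1/\ell$ contribute a fraction $O(\kappa\ell)$ of
the one-loop term. An insertion of $g_2$ costs a factor $a_sr_s(q^2+\kappa^2)$,
and integration up to $1/\ell$ again gives at most $O(\kappa\ell)$. A second loop
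costs $\gamma=\kappa a_s/(4\pi)$. The omitted disorder terms are therefore of order
$R^2$ and, up to logarithms, $R\gamma\kappa\ell$.

\subsection{Condensate density}

Inserting Eq.~\eqref{four} in Eq.~\eqref{Gam}, and using the clean finite-range
depletion of Refs.~\cite{tcs,cs}, we obtain
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{n_0}n&=1-\frac{8(2-\lambda)}{3\lambda^2}\sqrt{\frac{na_s^3}\pi}
-R\left(\lambda^{-3/2}+\Gamma_0\sqrt{\frac{na_s^3}\pi}\right),\\
\Gamma_0&=12\pi-\frac{64}3-16\ln2\simeq5.275 .
\end{aligned}\;}
\label{main0}
\end{equation}
Without the $\Gamma_0$ term this is the condensate fraction of Ref.~\cite{cs}.
Quantum fluctuations increase the depletion caused by point-like defects.

The same calculation gives the density of atoms outside the deformed condensate
mode, which is the depletion in the Penrose--Onsager sense \cite{mg12}. It is
obtained by varying $\delta$ at fixed $f_{\mathbf q}$ and $A_q$, which leaves only
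$\mathcal I[Z]$. The disorder increases it by
\begin{equation}
2\av{Z_2}\,n\gamma R=(6\pi-9-6\ln2)\,R\,n' .
\label{PO}
\end{equation}

\subsection{Superfluid density}

For the superfluid fraction, Eqs.~\eqref{Gam} and \eqref{four} give
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{n_s}n&=1-\frac43R\left(\lambda^{-3/2}+\Gamma_s\sqrt{\frac{na_s^3}\pi}\right),\\
\Gamma_s&=\frac{89}3-8\pi-\frac{7\pi^2}8-2\sqrt3\,\ln(2+\sqrt3)
+\frac72\ln^2(2+\sqrt3)\simeq-2.594 .
\end{aligned}\;}
\label{mains}
\end{equation}
The correction is finite and lowers the normal density. The white-noise divergence
of the partial contribution in Ref.~\cite{m26} is absent from the complete one-loop
result.

The effective range cancels from the leading ratio of the two depletions. The
quantum correction does not:
\begin{equation}
\lim_{\Delta\to0}\frac{n-n_s}{n_0|_{\Delta=0}-n_0}
=\frac43\left\{1+(\Gamma_s-\Gamma_0)\gamma+\dots\right\}
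\simeq\frac43\left(1-4.440\sqrt{na_s^3}\right).
\end{equation}

The relative effective-range correction is $-12\pi na_s^3\,r_s/a_s$. Our terms are
larger in magnitude for both fractions when
$|r_s|/a_s\lesssim0.039/\sqrt{na_s^3}$, which means $|r_s|\lesssim12a_s$ at
$na_s^3=10^{-5}$. At $na_s^3=10^{-3}$ they change the disorder-induced depletion by
$+9.4\%$ and the normal density by $-4.6\%$.

\subsection{Comparison with known limits}

For $q\to0$ the integrands reduce to
$G\simeq2q^2/\vartheta^2-2-4\ln(q/\vartheta)$, $J\simeq4\ln(q/\vartheta)$,
$Z\simeq2$ and $H\simeq0$. Hence $P\to1/(4\pi^2)$. This equals
$2n^2\partial_n^2\mathcal E_{\rm LHY}$, with
$\mathcal E_{\rm LHY}=\kappa^5/(30\pi^2)$, as the compressibility sum rule requires.

In the same limit $\partial_\delta P\to-n'/2$. This agrees with a local-density
argument. A slow modulation $2nf$ of the density raises the mean of
$n'\propto n^{3/2}$ by $\frac32n'\overline{f^2}$. It also gives the amplitude
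$\sqrt{n-n'}$ a variance $(n-2n')\overline{f^2}$. The sum is
$(n-n'/2)\overline{f^2}$.

For smooth disorder the relative corrections to the depletion and to the normal
density are therefore $-100\gamma/3$ and $-32\gamma$. For point-like defects the
local approximation fails. Adding the LHY term to the Gross--Pitaevskii equation
replaces $\kappa^2$ by $\kappa^2(1+16\gamma)$ and would give
$\Gamma_0=\Gamma_s=-8$. This has the wrong sign for $\Gamma_0$ and is three times
too large for $\Gamma_s$.

The frequency dependence can be checked as well. For $q\ll1$ and
$\omega=-(E_k+E_p)\simeq-q$, the amplitude in Eq.~\eqref{N} tends to $6kp$. The
part $P_{\rm even}$ of $P$ that is even in $\omega$ then has an imaginary part of
magnitude $3q^4/(160\pi)$. The zero of $D+P_{\rm even}/n$ has
$|\mathrm{Im}\,\omega|=3\hbar q^5/(640\pi mn)$, which is Beliaev's damping rate
\cite{bel}.

Finally, with $\xi=\sqrt2/\kappa$ we have
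$R=\Delta/\{8\sqrt2\,\pi(g_0n)^2\xi^3\}$. Equation~\eqref{PO} then gives the
coefficient $(6\pi-9-6\ln2)/(8\sqrt2\,\pi)\simeq0.1601$. This is a closed form for
the white-noise value $0.160$ obtained numerically by M\"uller and Gaul
\cite{mg12}.

\section{Conclusions}

We have derived the complete one-loop corrections to the condensate and superfluid
densities at first order in the disorder strength. Equations~\eqref{P}--\eqref{Ks}
cover finite-range interactions and correlated disorder. For the dilute
three-dimensional gas with point-like defects they give the closed forms
\eqref{main0} and \eqref{mains}. These are the first corrections in the gas
parameter to the Huang--Meng coefficients. They depend only on $na_s^3$, have
opposite signs, and enter one order before the effective range.

We have not computed the two-loop terms. At fixed $r_s/a_s$ they are of the same
order as the effective-range correction, so they would be needed to determine
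$r_s$ from the disorder-induced depletions. The expansion also requires $R\ll1$
and does not locate the transition to the Bose glass.

\end{document}
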